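\documentclass[leqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathscr{F}_{\theta,\boldsymbol f}}

\begin{document}
\title[Furstenberg $C^*$-algebras and reciprocal polynomials]
{$K$-groups of Furstenberg $C^*$-algebras and reciprocal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

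\begin{abstract}
Reihani proved that if a homeomorphism of $\T^n$ acts on the first cohomology by a single unipotent Jordan block, then both $K$-groups of its crossed product have a rank $a_n$ that depends only on $n$ and counts the solutions of a subset sum problem. We give a short proof that uses neither $\mathfrak{sl}(2,\mathbb C)$, nor its commutation relations, nor induction. It rests on the observation that a polynomial and its reciprocal vanish to the same order at $(1,\ldots,1)$. We then deduce the generating functions and the asymptotic formula for $a_n$, describe the positive cone of $K_0$, and show without a computer that the $K$-groups can have torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The skew products of the torus studied by Furstenberg \cite{Fu} are higher dimensional relatives of the rotations of the circle, and their crossed products are relatives of the rotation algebras. Work on their $K$-theory goes back to the thesis of Ji \cite{Ji}. The rank of the $K$-groups was determined in all dimensions by Reihani \cite[Theorems 5.1 and 6.3]{Re}; see also the earlier preprint of Reihani and Milnes \cite{RM}. On $\T^{2m+1}$, for instance, it is the number of subsets of $\{-m,\ldots,m\}$ with sum zero. Our purpose is to give a simpler proof of this theorem, which is Theorem \ref{main} below.

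The Pimsner--Voiculescu sequence reduces the theorem to counting the fixed vectors in the exterior powers of a unipotent Jordan block. The difficulty lies in this count. In \cite{Re} the exterior powers are compared with derivations by means of the exponential map, the derivations are extended to representations of $\mathfrak{sl}(2,\mathbb C)$, and the count follows from Weyl's theorem and the classification of the irreducible representations. We regard the Jordan block as the shift $p(x)\mapsto p(x+1)$ on polynomials. The count then comes down to the fact that a nonzero polynomial cannot vanish at a point to an order greater than its degree.

\begin{rema}
The statement in linear algebra that we need, Proposition \ref{key}, is classical. It belongs to Sylvester's theory of semi-invariants \cite{Sy}, and it is a case of the hard Lefschetz theorem \cite{St}. The standard elementary treatment of this circle of results is Proctor's \cite{Pr}. It avoids the general theory of Lie algebras, but one still constructs a second operator, computes its commutator with the first, and draws the consequences of that relation. The proposition also follows from the strong Lefschetz property of monomial complete intersections, which has inductive proofs due to Reid, Roberts and Roitman \cite{RRR} and to Phuong and Tran \cite{PT}. Our proof consists of Taylor's formula and one substitution.

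That substitution, $x_i\mapsto 1/x_i$, is the standard Cremona transformation. Its effect on multiplicities is a familiar tool for linear systems with multiple base points \cite{LU}. It has been applied to Hilbert functions and Lefschetz questions for powers of linear forms, through the duality of Emsalem and Iarrobino \cite{EI}; see \cite{NT,BL} and the references there. These are the closest arguments that we know, and ours is a very small instance of the same mechanism. What we add is the observation that this instance, applied directly to alternating polynomials, proves the whole rank formula.
\end{rema}

\noindent We need some terminology. Write $z_1,\ldots,z_n$ for the coordinate functions on $\T^n$. Their classes form a basis of the group $[\T^n,\T]\cong\Z^n$ of homotopy classes of maps to the circle. A homeomorphism $\alpha$ of $\T^n$ acts on functions by $g\mapsto g\circ\alpha^{-1}$, and hence on $\Z^n$ by a matrix $\A$, the \emph{matrix of $\alpha$}. This matrix is \emph{unipotent of maximal degree} if $(\A-\I)^n=0\ne(\A-\I)^{n-1}$, that is, if its Jordan form is a single block with eigenvalue $1$.

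\begin{defi}
Let $\theta\in\R$, and for $1\le j<n$ let $f_j:\T^j\to\T$ be continuous, with nonzero winding number in its last variable. The \textbf{Furstenberg transformation} $\varphi=\varphi_{\theta,\boldsymbol f}$ is determined by
\[
\varphi^{-1}(\zeta_1,\ldots,\zeta_n)=\bigl(e^{2\pi i\theta}\zeta_1,\ f_1(\zeta_1)\zeta_2,\ \ldots,\ f_{n-1}(\zeta_1,\ldots,\zeta_{n-1})\zeta_n\bigr),
\]
and we put $\F=\mathcal C(\T^n)\rtimes_\varphi\Z$. The choice $f_j=\zeta_j$ gives the \textbf{Anzai transformation}.
\end{defi}

\noindent The matrix of $\varphi$ is upper triangular, with ones on the diagonal and nonzero entries just above it. It is therefore unipotent of maximal degree, and its fixed vectors are the multiples of $[z_1]$.

\begin{nota}
Let $P(n,r,k)$ be the number of $r$-element subsets of $\{1,\ldots,n\}$ with sum $k$, and set
\[
a_{n,r}=P\bigl(n,r,\lfloor r(n+1)/2\rfloor\bigr),\qquad a_n=\sum_{r=0}^n a_{n,r}.
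\]
\end{nota}

\noindent Sections \ref{sec:K} and \ref{sec:rank} contain the complete proof of the rank theorem. Its only inputs beyond elementary algebra are the $K$-theory of the torus and the Pimsner--Voiculescu sequence. The other sections give consequences: the properties of $\{a_n\}$ in Section \ref{sec:comb}, the order on $K_0$ in Section \ref{sec:order}, and torsion in Section \ref{sec:end}.

\section{$K$-groups and alternating polynomials}\label{sec:K}

\noindent We start as in \cite{Re}. Let $\alpha$ be a homeomorphism of $\T^n$ with matrix $\A$, and let $B=\mathcal C(\T^n)\rtimes_\alpha\Z$. By the K\"unneth theorem \cite[Corollary 2.7.15]{At}, the $\Z_2$-graded ring $K_*(\mathcal C(\T^n))$ is the exterior algebra $\Lambda^*\Z^n$ on the odd classes $[z_1],\ldots,[z_n]$. Since $\alpha$ induces a ring automorphism, it acts on $\Lambda^r\Z^n$ by $\wedge^r\A$. The Pimsner--Voiculescu sequence \cite{PV} thus gives, for $j=0,1$, an exact sequence
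\begin{equation}\label{PV}
0\to\bigoplus_{r\equiv j}\coker(\wedge^r\A-\I)\to K_j(B)\to\bigoplus_{r\not\equiv j}\ker(\wedge^r\A-\I)\to0,
\end{equation}
with congruences taken modulo $2$. The kernel and cokernel of a square integer matrix have equal rank. So both $K$-groups are finitely generated, and
\begin{equation}\label{ranksum}
\rank K_0(B)=\rank K_1(B)=\sum_{r=0}^n\rank\ker(\wedge^r\A-\I).
\end{equation}

The term with $r=0$ is $1=a_{n,0}$. Fix $1\le r\le n$, and put
\[
D=r(n-1),\qquad \one=(1,\ldots,1)\in\R^r,\qquad
\partial=\frac{\partial}{\partial x_1}+\cdots+\frac{\partial}{\partial x_r}.
\]
Let $W$ be the space of real alternating polynomials in $x=(x_1,\ldots,x_r)$ of degree at most $n-1$ in each variable. Total degree gives a grading $W=W_0\oplus\cdots\oplus W_D$, and $\partial W_k\subseteq W_{k-1}$, where $W_{-1}=0$. The antisymmetrizations of the monomials $x_1^{i_1-1}\cdots x_r^{i_r-1}$ with $1\le i_1<\cdots<i_r\le n$ form a basis of $W$. Hence
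\begin{equation}\label{dim}
\dim W_k=P(n,r,k+r).
\end{equation}

\begin{lemm}\label{model}
If $\A$ is unipotent of maximal degree, then
\[
\rank\ker(\wedge^r\A-\I)=\dim\ker(\partial:W\to W).
\]
\end{lemm}

\begin{proof}
Let $V$ be the space of real polynomials in one variable of degree less than $n$, and let $Tp(x)=p(x+1)$. The map $T-\I$ kills constants and lowers every positive degree by exactly one. So $T$ has a single unipotent Jordan block, and is similar to $\A$ over $\R$. Under the usual identification of $\Lambda^rV$ with $W$, the map $\wedge^rT$ becomes $f(x)\mapsto f(x+\one)$. It fixes $f$ exactly when the polynomial $t\mapsto f(x+t\one)$ has period $1$ for every $x$. A periodic polynomial is constant, so this happens exactly when $\partial f=0$.
\end{proof}

\section{Reciprocal polynomials and the rank $a_n$}\label{sec:rank}

\noindent The \emph{reciprocal} of $f\in W$ is the polynomial
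\[
f^*(x)=(x_1\cdots x_r)^{n-1}f(1/x_1,\ldots,1/x_r).
\]
The map $f\mapsto f^*$ is a linear involution of $W$, and it exchanges $W_k$ with $W_{D-k}$.

\begin{prop}\label{key}
If $k+l=D$ and $k>l\ge0$, then $\partial^{k-l}:W_k\to W_l$ is bijective.
\end{prop}

\begin{proof}
The involution shows that $\dim W_k=\dim W_l$, so it suffices to prove injectivity. Let $f\in W_k$ satisfy $\partial^{k-l}f=0$. Taylor's formula for $t\mapsto f(x+t\one)$ gives
\[
f(x+\one)=\sum_{0\le j<k-l}\frac{\partial^jf(x)}{j!}.
\]
The $j$-th term is homogeneous of degree $k-j>l$. In other words,
\[
f(x)=O(|x-\one|^{l+1})\qquad\text{as }x\to\one.
\]
Since $|1/x_i-1|=|x_i-1|/|x_i|$, the same estimate holds for $f^*$. But $f^*$ is a polynomial of degree at most $l$. Therefore $f^*=0$, and so $f=0$.
\end{proof}

\noindent The rank theorem now follows by a telescoping sum.

\begin{theo}[{\cite[Theorems 5.1 and 6.3]{Re}}]\label{main}
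Let $\alpha$ be any homeomorphism of $\T^n$ whose matrix $\A$ is unipotent of maximal degree. Then $\rank\ker(\wedge^r\A-\I)=a_{n,r}$ for $0\le r\le n$, and both $K$-groups of $\mathcal C(\T^n)\rtimes_\alpha\Z$ are finitely generated of rank
\[
a_n=\sum_{r=0}^nP\bigl(n,r,\lfloor r(n+1)/2\rfloor\bigr).
\]
This applies in particular to every $\F$.
\end{theo}

\begin{proof}
Let $r\ge1$ and $m=\lfloor D/2\rfloor$, and consider $\partial:W_k\to W_{k-1}$. For $m<k\le D$ this map is the first step of the bijection $W_k\to W_{D-k}$ of Proposition \ref{key}, so it is injective. For $1\le k\le m$ it is the last step of the bijection $W_{D-k+1}\to W_{k-1}$, so it is surjective. It is also surjective for $k=0$. Hence
\[
\dim\ker\partial=\sum_{k=0}^m(\dim W_k-\dim W_{k-1})=\dim W_m.
\]
Since $m+r=\lfloor r(n+1)/2\rfloor$, this number is $a_{n,r}$ by \eqref{dim}. Now apply Lemma \ref{model} and \eqref{ranksum}.
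\end{proof}

\begin{example}
For $n=4$ and $r=2$ we have $D=6$, and $W_0,\ldots,W_6$ have dimensions $0,1,1,2,1,1,0$. The kernel of $\partial$ has dimension $\dim W_3=2$, and is spanned by $x_1-x_2$ and $(x_1-x_2)^3$. Each of the other four values of $r$ contributes $1$, so $a_4=6$.
\end{example}

\section{Generating functions and growth of $\{a_n\}$}\label{sec:comb}

\noindent In this section we recover the other descriptions of $a_n$ in \cite[Section 6]{Re}, treating even and odd $n$ together. Put $c_j=2j-n-1$ for $1\le j\le n$.

\begin{coro}\label{constant}
The number $a_n$ counts the subsets $J\subseteq\{1,\ldots,n\}$ for which $\sum_{j\in J}c_j\in\{0,-1\}$. Equivalently, it is the constant term of
\[
(1+z)\prod_{j=1}^n(1+z^{c_j}).
\]
In particular, $a_{2m+1}$ and $a_{2m}$ are the respective constant terms of
\[
\prod_{j=-m}^m(1+z^j)\qquad\text{and}\qquad(1+z)\prod_{j=-m+1}^m(1+z^{2j-1}).
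\]
\end{coro}

\begin{proof}
If $J$ has $r$ elements and sum $k$, then $\sum_{j\in J}c_j=2k-r(n+1)$. This is $0$ or $-1$ precisely when $k=\lfloor r(n+1)/2\rfloor$. For odd $n$ all the $c_j$ are even, so we may drop the factor $1+z$ and halve the exponents.
\end{proof}

\begin{coro}
We have $a_{n+1}>a_n$ for all $n\ge1$.
\end{coro}

\begin{proof}
The injections and surjections in the proof of Theorem \ref{main} show that $a_{n,r}=\max_kP(n,r,k)$. Hence $a_{n+1,r}\ge a_{n,r}$ for $r\le n$, and $a_{n+1}$ has the further summand $a_{n+1,n+1}=1$.
\end{proof}

\noindent For the growth of $a_n$ we follow the method of van Lint \cite{vL}, as does \cite{Re}.

\begin{coro}\label{asymptotic}
As $n\to\infty$, we have $a_n\sim\sqrt{24/\pi}\;2^nn^{-3/2}$.
\end{coro}

\begin{proof}
Put $\Phi_n(t)=\prod_j\cos(c_jt/2)$ and $s_n^2=\frac14\sum_jc_j^2=(n^3-n)/12$. Since $\sum_jc_j=0$, setting $z=e^{it}$ in Corollary \ref{constant} gives
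\[
a_n=\frac{2^n}{\pi}\int_0^\pi(1+\cos t)\,\Phi_n(t)\,dt.
\]
On $[0,\pi/n]$ we have $0\le\Phi_n(t)\le e^{-s_n^2t^2/2}$, because $0\le\cos y\le e^{-y^2/2}$ for $|y|\le\pi/2$. Since $|c_j|<n$ and $n/s_n\to0$, we also have $\Phi_n(u/s_n)\to e^{-u^2/2}$ for each $u$. By dominated convergence, the integral over this interval is asymptotic to
\[
\frac1{s_n}\int_0^\infty2e^{-u^2/2}\,du=\frac{\sqrt{2\pi}}{s_n}.
\]
On $[\pi/n,\pi-\pi/n]$ we have $\sin t\ge2/n$, so
\[
\Phi_n(t)^2\le\exp\Bigl(-\sum_j\sin^2\frac{c_jt}2\Bigr)
=\exp\Bigl(-\frac n2+\frac{\sin nt}{2\sin t}\Bigr)\le e^{-n/4}.
\]
On $[\pi-\pi/n,\pi]$ we have $1+\cos t\le\pi^2/(2n^2)$. The last two intervals therefore contribute $O(n^{-3})$ to the integral, and $a_n\sim2^n\sqrt{2/\pi}/s_n$.
\end{proof}

\section{The order on $K_0(\F)$}\label{sec:order}

\noindent Let $\varphi=\varphi_{\theta,\boldsymbol f}$ be minimal and uniquely ergodic, with $0<\theta<1$. Then $\theta$ is irrational, $\F$ is simple, and the invariant probability measure $\mu$ induces its only tracial state $\tau$. We use the same three general results as \cite{Re}, and state them in the present setting.

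\begin{itemize}
\item[(a)] The function $z_1$ and the unitary implementing $\varphi$ generate an irrational rotation algebra, which contains a projection $p_\theta$ with $\tau(p_\theta)=\theta$ \cite{Ri}.
\item[(b)] For every $\eta\in K_0(\F)$ there are continuous maps $v:\T^n\to\T$ and $h:\T^n\to\R$ such that $v\circ\varphi^{-1}=e^{2\pi ih}v$ and $\tau_*(\eta)\in\int h\,d\mu+\Z$. This is Exel's description of the trace by rotation numbers \cite[Theorems V.12 and VI.11]{Ex}.
\item[(c)] If $\tau_*(\eta)>0$, then $\eta$ is positive \cite[Theorem 4.5(1)]{Ph1}.
\end{itemize}

\noindent The range of $\tau_*$ was first found by Ji \cite{Ji}, and the approach through (b) and (c) is that of \cite[Lemma 3.1]{Ph2} and \cite{Re}. Our only change is to split off $\ker\tau_*$, which makes it unnecessary to evaluate the trace on a set of generators.

\begin{theo}[{\cite[Theorem 7.2]{Re}}]
With these hypotheses, let $\mathscr T$ be the torsion subgroup of $K_0(\F)$. Then
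\[
K_0(\F)=\Z[1]\oplus\Z[p_\theta]\oplus\ker\tau_*,\qquad
\ker\tau_*\cong\Z^{a_n-2}\oplus\mathscr T.
\]
An element $a[1]+b[p_\theta]+\xi$ with $\xi\in\ker\tau_*$ has trace $a+b\theta$. It is positive if and only if it is zero or $a+b\theta>0$.
\end{theo}

\begin{proof}
Take $\eta,v,h$ as in (b). The homotopy class of $v$ is fixed by the matrix of $\varphi$, so $v=z_1^be^{2\pi ig}$ with $b\in\Z$ and $g$ real and continuous. The function $h-b\theta-g\circ\varphi^{-1}+g$ is continuous and integer valued, hence constant. Integrating against $\mu$ gives $\tau_*(\eta)\in\Z+\Z\theta$.

By (a), $\tau_*$ maps $\Z[1]+\Z[p_\theta]$ isomorphically onto $\Z+\Z\theta$, which proves the direct sum decomposition. The kernel of $\tau_*$ contains $\mathscr T$, and has rank $a_n-2$ by Theorem \ref{main}. The last assertion follows from (c) and the faithfulness of $\tau$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

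\noindent\textbf{I)} A claim in \cite{Ji} would make the $K$-groups of the Anzai algebras torsion-free. It is refuted in \cite{RM,Re} by a machine computation with $n=6$. For $n=8$ it can be refuted by hand, by looking at the exterior powers in characteristic $p$, a setting studied by Almkvist and Fossum \cite{AF}.

Let $\A$ be as in Theorem \ref{main}, and let $q\ge n$ be a power of a prime $p$. Modulo $p$ we have $\A^q-\I=(\A-\I)^q=0$, and hence $(\wedge^r\A-\I)^q=\wedge^r(\A^q)-\I=0$. So the nullity of $\wedge^r\A-\I$ modulo $p$ is at least $\binom nr/q$. This nullity is the dimension of $C_r/pC_r$, where $C_r=\coker(\wedge^r\A-\I)$ has rank $a_{n,r}$. Consequently $C_r$ has an element of order $p$ whenever
\begin{equation}\label{torsion}
\binom nr>q\,a_{n,r}.
\end{equation}
By \eqref{PV}, so does the $K$-group whose index has the parity of $r$.

Take $n=q=8$ and $r=3$. The triples with sum $13$ are
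\[
\{1,4,8\},\ \{1,5,7\},\ \{2,3,8\},\ \{2,4,7\},\ \{2,5,6\},\ \{3,4,6\}.
\]
Thus $a_{8,3}=6$, and \eqref{torsion} reads $56>48$. It follows that $K_1(\F)$ has an element of order $2$ for every Furstenberg transformation of $\T^8$.

\medskip
\noindent\textbf{II)} For a fixed prime $p$ we can always choose $q<pn$. If \eqref{torsion} fails for every $r$ of a given parity, then summing over those $r$ gives $2^{n-1}\le pn\,a_n$. Corollary \ref{asymptotic} rules this out for large $n$. So both $K$-groups in Theorem \ref{main} have $p$-torsion once $n$ is large enough in terms of $p$. These arguments do not determine the torsion subgroups; for the Anzai algebras with $n\le12$ they are listed in \cite[Table 1]{Re}.

\end{document}
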